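\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{A short proof of the linear stability of self--similar blow up for equivariant wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study co--rotational wave maps from $(3+1)$--dimensional Minkowski space to the three--sphere, linearized at the explicit self--similar solution. Donninger, Sch\"orkhuber and Aichelburg proved that mode stability of this solution implies its linear stability, with a rate determined by the spectral bound $s_0$ of an ordinary differential equation. We give a short, self--contained proof of their theorem. A single Wronskian identity yields the projection onto the gauge mode in closed form and turns the remaining eigenfunctions into solutions of that equation. The proof needs no resolvent estimates, Riesz projections, multiplicity arguments or Frobenius analysis. Independently, we show by an elementary induction that $s_0\leq-\frac12$. This makes the theorem unconditional, with the optimal exponent.
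\end{abstract}

\maketitle

\section{Introduction}

A wave map from Minkowski space to the sphere $\mathbb S^3\subset\mathbb R^4$ is a critical point of the action $\int\partial^\mu\Psi\cdot\partial_\mu\Psi$. For co--rotational maps $\Psi(t,x)=(\frac{x}{r}\sin\psi(t,r),\cos\psi(t,r))$, where $x\in\mathbb R^3$ and $r=|x|$, the Euler--Lagrange equation is
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\sin(2\psi)}{r^2}=0.
\end{equation}
This equation is energy supercritical and has the self--similar solution
$$\psi^T(t,r)=2\arctan\left(\tfrac{r}{T-t}\right),$$
see \cite{shatah,TS}. Numerical experiments \cite{BCT} suggest that $\psi^T$ describes generic blow up.

The linear theory for $\psi^T$ is due to Donninger, Sch\"orkhuber and Aichelburg \cite{DSA}, and it underlies the nonlinear stability result \cite{Don11}. In the coordinates $\tau=-\log(T-t)$, $\rho=\frac{r}{T-t}$, the linearized flow in the backward lightcone is a semigroup $S(\tau)$. It has a growing mode $\mb g$, the \emph{gauge mode}, which comes from varying $T$. The other modes are governed by the \emph{dual equation}
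\begin{equation}\label{eq:dual}
-(1-\rho^2)v''-2\frac{1-\rho^2}{\rho}v'+2\lambda\rho v'+\frac{\tilde V}{\rho^2}v+\lambda(\lambda+1)v=0,
\qquad \tilde V(\rho)=\frac{6-2\rho^2}{1+\rho^2},
\end{equation}
see \cite{DA,DSA}. Its \emph{spectral bound} is
$$s_0:=\sup\{\Re\lambda:\text{Eq.~\eqref{eq:dual} has a nontrivial solution }v\in C^\infty[0,1]\}.$$
The main theorem of \cite{DSA} provides a projection $P$ onto $\langle\mb g\rangle$ which commutes with the flow and satisfies
$$\|S(\tau)(1-P)\|\lesssim e^{(\max\{-\frac12,s_0\}+\varepsilon)\tau}$$
for every $\varepsilon>0$. Our purpose is to give a short proof of this result. The full statement is Theorem \ref{thm:linear} below.

The argument in \cite{DSA} generates the semigroup by the Lumer--Phillips theorem and identifies its eigenfunctions by Frobenius' method. It then isolates the eigenvalue $1$, defines $P$ by a contour integral, and excludes Jordan blocks by solving an inhomogeneous differential equation. Finally, it combines high frequency resolvent bounds with the Gearhart--Pr\"uss theorem. The survey \cite{Don24} follows the same scheme. The last step can be replaced by a spectral mapping theorem for compact perturbations, as in Glogi\'c \cite[Theorem B.1]{Glo} and Donninger and Ostermann \cite{DO}. In the treatments of this problem known to us, the analysis of the eigenfunctions and of the Riesz projection remains.

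We replace that analysis by one identity, Lemma \ref{lem:W}, for the integrated Wronskian of a perturbation with the gauge mode. Evaluated at the lightcone, it shows that one can take
\begin{equation}\label{eq:P}
P\mb u:=\ell(\mb u)\mb g,\qquad
\ell(\mb u):=4\int_0^1\frac{\rho}{1+\rho^2}\left[u_1(\rho)+\rho^2u_2(\rho)\right]d\rho .
\end{equation}
Applied to an eigenfunction in $\ker P$, it produces a nontrivial solution of Eq.~\eqref{eq:dual}. The value $\lambda=1$ is no exception, so we never need to know that this eigenvalue is isolated or simple. Smoothness of eigenfunctions comes from an explicit formula for the free flow, and the growth bound from the Fredholm alternative for the time--one map.

The ingredients have predecessors. The reduction of the free equation to the one--dimensional wave equation is in \cite{DSA}, and reductions to transport equations are used in \cite{BDS}. Merle and Zaag \cite{MZ} built explicit projections from adjoint eigenfunctions for the semilinear wave equation. Kim \cite{Kim} used invariant functionals for energy critical wave maps and remarked that their formal derivation extends to exact self--similar solutions. The Wronskian construction is an instance of Moutard's classical transformation \cite{Mou}. The compactness argument is the standard one for quasi--compact semigroups, cf.~\cite[Sec.~V.3]{EN}, and we give it in full. What we add is the formula \eqref{eq:P} and the observation that the identity behind it also settles the eigenvalue problem on $\ker P$.

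Mode stability, that is, $s_0<0$, was left open in \cite{DSA}. It was proved by Costin, Donninger and Xia \cite{CDX} and, more briefly, by Costin, Donninger and Glogi\'c \cite{CDG} with the quasi--solution method. Bizo\'n's computations \cite{Biz} give $s_0\approx-0.5425$. As a supplement we prove that $s_0\leq-\frac12$, which appears to be new.

\subsection{Outline of the paper}
Sec.~\ref{sec:lin} contains the complete proof of the theorem of \cite{DSA}, including the construction of the semigroup. The bound on $s_0$ is proved in Sec.~\ref{sec:mode} and is not used in Sec.~\ref{sec:lin}.

\subsection{Notations and conventions}
Functions are complex valued, and $H^n$ is the Sobolev space $H^n(-1,1)$. Constants implied by $\lesssim$ may depend on $\varepsilon$. Besides Rellich's theorem, the Fredholm alternative and the spectral radius formula, Sec.~\ref{sec:lin} uses three textbook facts about a strongly continuous semigroup $S_0$ with generator $L_0$, see \cite[Secs.~II.1 and III.1]{EN}.
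\begin{enumerate}
\item[(a)] A dense, $S_0$--invariant subspace of $\mc D(L_0)$ is a core for $L_0$.
\item[(b)] If $\|S_0(\tau)\|\leq e^{\omega\tau}$ and $\Re\lambda>\omega$, then $(\lambda-L_0)^{-1}=\int_0^\infty e^{-\lambda\tau}S_0(\tau)\,d\tau$.
\item[(c)] If $L'$ is bounded, then $L_0+L'$ generates a strongly continuous semigroup $S$, and
$S(\tau)=S_0(\tau)+\int_0^\tau S_0(\tau-\tau')L'S(\tau')\,d\tau'$.
\end{enumerate}
The integrals are taken in the strong sense.

\section{The linear perturbation theory}\label{sec:lin}

\subsection{Function spaces and operator formulation}
We recall the setting of \cite{DSA}. The Hilbert space $\mc H$ is the completion of
$$\{\mb u\in C^2[0,1]\times C^1[0,1]:u_1(0)=u_1'(0)=u_2(0)=0\}$$
in the norm
$$\|\mb u\|^2=\int_0^1\left(\frac{|u_1'(\rho)|^2}{\rho^2}+|u_2'(\rho)|^2\right)d\rho .$$
A perturbation $\varphi$ of $\psi^T$ is represented by $\mb u=(\frac{r^2}{T-t}\varphi_t,\,r\varphi_r+2\varphi)$. The linearization of Eq.~\eqref{eq:main} then reads $\partial_\tau\mb u=(\tilde L_0+L')\mb u$, where
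$$\tilde L_0\mb u=\begin{pmatrix}-\rho u_1'+u_1+\rho u_2'-u_2\\ \rho^{-1}u_1'-\rho u_2'\end{pmatrix},\qquad
L'\mb u=\begin{pmatrix}\frac{16}{(1+\rho^2)^2}\int_0^\rho su_2(s)\,ds\\0\end{pmatrix}$$
and $\mc D(\tilde L_0)=\{\mb u\in C^3[0,1]^2:u_1(0)=u_1'(0)=u_1''(0)=u_2(0)=0\}$. The gauge mode is
$$\mb g(\rho)=\frac{1}{(1+\rho^2)^2}\begin{pmatrix}2\rho^3\\ \rho(3+\rho^2)\end{pmatrix}.$$

We encode $\mb u$ by a single function $F$ on $(-1,1)$, defined by $F(\pm\rho):=u_2'(\rho)\pm\rho^{-1}u_1'(\rho)$ for $0<\rho<1$. Then $\|F\|_{L^2}^2=2\|\mb u\|^2$ and
\begin{equation}\label{eq:inv}
u_1(\rho)=\frac12\int_{-\rho}^\rho yF(y)\,dy,\qquad u_2(\rho)=\frac12\int_{-\rho}^\rho F(y)\,dy .
\end{equation}
Conversely, for $F\in C^\infty[-1,1]$ these formulas define smooth odd functions with $u_1=O(\rho^3)$, hence an element of $\mc D(\tilde L_0)$. We denote the space of these elements by $\mc H^\infty$ and note that it contains $\mb g$. By density, $\mb u\mapsto F/\sqrt2$ extends to a unitary map from $\mc H$ onto $L^2(-1,1)$. From now on we identify $\mb u$ with $F$.

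\subsection{Well--posedness of the linearized evolution}

\begin{lemma}\label{lem:gen}
The closure $L_0$ of $\tilde L_0$ generates the semigroup
$$S_0(\tau)F(y)=e^{-\tau}F\left(1-e^{-\tau}(1-y)\right).$$
For each $n\geq0$, $S_0$ is strongly continuous on $H^n$ with norm at most $e^{-\tau/2}$, and $L'$ is bounded from $H^n$ to $H^{n+1}$. The operator $L:=L_0+L'$ has the core $\mc H^\infty$ and generates a strongly continuous semigroup $S$ on $\mc H$. Moreover, $S(1)-S_0(1)$ is compact.
\end{lemma}

\begin{proof}
The formula defines a strongly continuous semigroup on $L^2(-1,1)$ with
\begin{equation}\label{eq:norm}
\|S_0(\tau)F\|_{L^2}^2=e^{-\tau}\int_{1-2e^{-\tau}}^1|F(y)|^2\,dy .
\end{equation}
The assertions about $S_0$ on $H^n$ follow from $\partial_y^jS_0(\tau)=e^{-j\tau}S_0(\tau)\partial_y^j$. The generator acts as $F\mapsto((1-y)F)'$ on smooth functions and hence, being closed, on $H^1$. By (a), $\mc H^\infty$ is a core.

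Let $\mb u\in\mc D(\tilde L_0)$. Then $A:=u_1'/\rho$ and $B:=u_2'$ belong to $C^1[0,1]$ and $A(0)=0$, so $F\in H^1$. The operator $\tilde L_0$ sends $(A,B)$ to $(B'-(\rho A)',\,A'-(\rho B)')$, that is, it sends $F$ to $((1-y)F)'$. Thus $\tilde L_0$ is the restriction of the generator to a domain which contains a core, and its closure is the generator.

The element $L'\mb u$ corresponds to the function
$$y\mapsto\frac{16u_2(y)}{(1+y^2)^2}-\frac{64}{(1+y^2)^3}\int_0^ysu_2(s)\,ds,$$
with $u_2$ given on $[-1,1]$ by Eq.~\eqref{eq:inv}. Since $u_2$ has one more derivative than $F$, the map $L':H^n\to H^{n+1}$ is bounded. In particular, $\mc H^\infty$ is also a core for $L$, and (c) applies. The integral in (c) maps $L^2$ boundedly into $H^1$, so it is compact on $L^2$ by Rellich's theorem.
\end{proof}

\subsection{Projection on the unstable subspace}
To $\mb u\in\mc H^\infty$ we associate the functions
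$$w(\rho):=\frac1\rho\int_0^\rho su_2(s)\,ds,\qquad p(\rho):=\frac{u_1(\rho)}{\rho}.$$
They are smooth, they are $O(\rho^2)$ at the origin, and they determine $\mb u$. In these variables $L-1$ acts by
\begin{equation}\label{eq:L-1}
(w,p)\mapsto\left(p-\rho w',\;w''-Uw-(\rho p)'\right),\qquad U:=\frac2{\rho^2}-\frac{16}{(1+\rho^2)^2}.
\end{equation}
Indeed, integration by parts gives $\rho^{-1}\int_0^\rho s[L\mb u]_2(s)\,ds=p-\rho u_2+2w$. One then inserts $u_2=w'+w/\rho$ and $u_2'-u_2/\rho=w''-2w/\rho^2$.

The gauge mode corresponds to $(w,p)=(k,\rho k')$, where
\begin{equation}\label{eq:k}
k(\rho):=\frac{\rho^2}{1+\rho^2},\qquad \left((1-\rho^2)k'\right)'=\frac{2(1-6\rho^2+\rho^4)}{(1+\rho^2)^3}=Uk .
\end{equation}
Hence $L\mb g=\mb g$. We define the integrated Wronskian of $\mb u$ and $\mb g$ by
$$M_{\mb u}(\rho):=\int_0^\rho\left[k(s)p(s)-sk'(s)w(s)\right]ds .$$
The next lemma expresses the conservation of the symplectic current of the wave equation.

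\begin{lemma}\label{lem:W}
For $\mb u\in\mc H^\infty$ we have $M_{(L-1)\mb u}=kw'-k'w-\rho M_{\mb u}'$.
\end{lemma}

\begin{proof}
Both sides vanish at $\rho=0$. By Eqs.~\eqref{eq:L-1} and \eqref{eq:k},
\begin{align*}
M_{(L-1)\mb u}'&=kw''-\left((1-\rho^2)k'\right)'w-k(\rho p)'-\rho k'p+\rho^2k'w'\\
&=\left(kw'-k'w+\rho^2k'w-\rho kp\right)'=\left(kw'-k'w-\rho M_{\mb u}'\right)'.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:P}
Eq.~\eqref{eq:P} defines a bounded projection $P$ onto $\langle\mb g\rangle$, and $PS(\tau)=S(\tau)P=e^\tau P$ for all $\tau\geq0$.
\end{corollary}

\begin{proof}
The functional $\ell$ is bounded by Eq.~\eqref{eq:inv}. Note that $k(1)=k'(1)=\frac12$. For $\mb u\in\mc H^\infty$, integration by parts gives
$$\ell(\mb u)=4\int_0^1k\left[p+(\rho w)'\right]d\rho=4M_{\mb u}(1)+2w(1).$$
Since $M_{\mb g}=0$, we obtain $\ell(\mb g)=1$, so $P$ is a projection onto $\langle\mb g\rangle$. Lemma \ref{lem:W} at $\rho=1$ and Eq.~\eqref{eq:L-1} yield
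$$\ell((L-1)\mb u)=2\left[w'(1)-p(1)\right]+2\left[p(1)-w'(1)\right]=0 .$$
As $\mc H^\infty$ is a core, $\ell(L\mb u)=\ell(\mb u)$ for all $\mb u\in\mc D(L)$. Therefore $\ell(S(\tau)\mb u)=e^\tau\ell(\mb u)$ on $\mc D(L)$ and, by density, on $\mc H$. Finally, $L\mb g=\mb g$ implies $S(\tau)\mb g=e^\tau\mb g$.
\end{proof}

\subsection{Spectral analysis of the generator}
With $\theta:=\rho\partial_\rho$, Eq.~\eqref{eq:dual} is equivalent to
\begin{equation}\label{eq:theta}
\theta(\theta+1)v-\tilde Vv=\rho^2(\theta+\lambda)(\theta+\lambda+1)v .
\end{equation}

\begin{lemma}\label{lem:spec}
Suppose that $L\mb u=\lambda\mb u$, where $\mb u\neq0$, $\ell(\mb u)=0$ and $\Re\lambda>-\frac12$. Then $\Re\lambda\leq s_0$.
\end{lemma}

\begin{proof}
By (b) we have $\mb u=\int_0^\infty e^{-\lambda\tau}S_0(\tau)L'\mb u\,d\tau$. If $\mb u\in H^n$, this integral converges in $H^{n+1}$ by Lemma \ref{lem:gen}. Hence $\mb u\in\mc H^\infty$. Write $M=M_{\mb u}$. Since $M$ is smooth and $O(\rho^5)$, the function $v:=M/(\rho k)$ belongs to $C^\infty[0,1]$. We show that it is a nontrivial solution of Eq.~\eqref{eq:theta}.

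Put $q:=w/k$ and $D:=\theta+\lambda-1$. The first component of Eq.~\eqref{eq:L-1} gives $p=Dw$. Thus the definition of $M$ and Lemma \ref{lem:W} become
\begin{equation}\label{eq:sys}
M'=k^2Dq,\qquad DM=k^2q'.
\end{equation}
If $M=0$, then $q$ is a constant $c$, so $w=ck$, and $M'=0$ gives $p=c\rho k'$. This means $\mb u=c\mb g$ with $c=\ell(\mb u)=0$, which is excluded. Hence $v\neq0$.

Set $h:=1/k=1+\rho^{-2}$ and $m:=hM=\rho v$. By Eq.~\eqref{eq:sys},
$$Dq=hm'-h'm,\qquad q'=hDm-\rho h'm .$$
Since $(Dq)'=(D+1)q'$, we obtain $hm''-h''m=h(D+1)Dm-(\rho^2h')'m$, that is,
$$m''-\frac{((1-\rho^2)h')'}{h}\,m=(D+1)Dm .$$
Here $((1-\rho^2)h')'=6\rho^{-4}-2\rho^{-2}=\rho^{-2}\tilde Vh$. Furthermore, $\rho m''=\theta(\theta+1)v$ and $Dm=\rho(\theta+\lambda)v$. Multiplication by $\rho$ therefore gives Eq.~\eqref{eq:theta}.
\end{proof}

\subsection{The time evolution of linear perturbations}
We can now prove the main theorem of \cite{DSA}.

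\begin{theorem}\label{thm:linear}
Let $\varepsilon>0$. The bounded projection $P$ onto $\langle\mb g\rangle$ given by Eq.~\eqref{eq:P} commutes with $S(\tau)$, and for all $\tau\geq0$ and $\mb f\in\mc H$,
$$\|S(\tau)P\mb f\|=e^\tau\|P\mb f\|,\qquad
\|S(\tau)(1-P)\mb f\|\lesssim e^{(\max\{-\frac12,s_0\}+\varepsilon)\tau}\|(1-P)\mb f\| .$$
\end{theorem}

\begin{proof}
In view of Corollary \ref{cor:P}, only the last estimate remains. Let $Q:=S(1)(1-P)$ and $\omega:=\max\{-\frac12,s_0\}$. Suppose that $\mu$ lies in the spectrum of $Q$ and $|\mu|>e^{-1/2}$. By Lemma \ref{lem:gen}, $\mu-S_0(1)$ is invertible and $Q-S_0(1)$ is compact. The Fredholm alternative shows that $E:=\ker(\mu-Q)$ is nontrivial and finite--dimensional. Since $PQ=0$, we have $E\subset\ker P$.

Each $S(\tau)$ commutes with $Q$ and so preserves $E$. A continuous semigroup on a finite--dimensional space is a matrix exponential. Hence $E\subset\mc D(L)$ and $E$ contains an eigenvector $\mb u$ of $L$, with eigenvalue $\lambda$, say. From $e^\lambda\mb u=S(1)\mb u=Q\mb u=\mu\mb u$ we obtain $\Re\lambda=\log|\mu|>-\frac12$, and Lemma \ref{lem:spec} gives $|\mu|\leq e^{s_0}$.

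Thus the spectral radius of $Q$ is at most $e^\omega$, and $\|Q^n\|\lesssim e^{(\omega+\varepsilon)n}$ for $n\geq0$. For $n=\lfloor\tau\rfloor$ we have $S(\tau)(1-P)=S(\tau-n)Q^n(1-P)$. Since $S$ is bounded on $[0,1]$, the estimate follows.
\end{proof}

\section{Mode stability}\label{sec:mode}

This section goes beyond the theorem of \cite{DSA} by bounding $s_0$. The change of variables and the reduction to a three--term recurrence are due to Bizo\'n \cite{Biz}. For the dual equation the recurrence appears in \cite{CDG}. The new point is a normalization in which the coefficients can be estimated on a whole half--plane by their values at one real point. The triangle inequality then suffices, as in the classical Pringsheim criterion for continued fractions.

\subsection{The recurrence relation}
We use the following consequence of Frobenius' method, see \cite[Sec.~4.2]{Tes}. If a solution of a second order equation is smooth up to a regular singular point, then it extends holomorphically to a neighborhood of that point.

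\begin{lemma}\label{lem:rec}
Suppose that Eq.~\eqref{eq:dual} has a nontrivial solution in $C^\infty[0,1]$. Then there is a power series $\sum_{n\geq0}a_nz^n$ with $a_0\neq0$ and radius of convergence at least $2$ such that
\begin{equation}\label{eq:rec}
\alpha_na_{n+1}=\left[x_n(\lambda+6n+10)-8\right]a_n-x_{n-1}x_na_{n-1},\qquad n\geq0,
\end{equation}
where $a_{-1}=0$, $\alpha_n:=4(n+1)(2n+7)$ and $x_n:=\lambda+2n+2$.
\end{lemma}

\begin{proof}
Put $z=\frac{2\rho^2}{1+\rho^2}$, $\delta=z\partial_z$ and $v=(2-z)^{\lambda/2}Y(z)$. Then $\rho^2=\frac{z}{2-z}$, $\tilde V=6-4z$, and $\theta$ acts on $Y$ as $(2-z)(\delta+\frac\lambda2)-\lambda$. With $\nu=j+\frac\lambda2$, the two sides of Eq.~\eqref{eq:theta} send $Y=z^j$ to
$$(4j^2+2j-6)z^j-\left[\nu(4j+3)-4\right]z^{j+1}+\nu(\nu+1)z^{j+2}
\quad\text{and}\quad\nu(2\nu+1)z^{j+1}-\nu(\nu+1)z^{j+2},$$
respectively. Therefore Eq.~\eqref{eq:theta} becomes
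$$4(\delta-1)(2\delta+3)Y-z\left[(2\delta+\lambda)(6\delta+\lambda+4)-8\right]Y+z^2(2\delta+\lambda)(2\delta+\lambda+2)Y=0 .$$
The coefficient of $Y''$ is $4z^2(z-1)(z-2)$. The only singular points in $|z|<2$ are $0$ and $1$, and both are regular. The indices at $0$ are $1$ and $-\frac32$. Since $Y$ is bounded and nontrivial, $Y=\sum_{n\geq0}a_nz^{n+1}$ near $0$ with $a_0\neq0$. Since $Y$ is smooth up to $z=1$, it is holomorphic there as well. Hence the series converges for $|z|<2$. Comparing the coefficients of $z^{n+2}$ gives Eq.~\eqref{eq:rec}.
\end{proof}

\subsection{Nonexistence of eigenvalues with $\Re\lambda\geq-\frac12$}

\begin{proposition}\label{prop:mode}
If $\Re\lambda\geq-\frac12$, then Eq.~\eqref{eq:dual} has no nontrivial solution in $C^\infty[0,1]$. In particular, $s_0\leq-\frac12$.
\end{proposition}

\begin{proof}
Suppose otherwise and take $(a_n)$ from Lemma \ref{lem:rec}. As long as $a_n\neq0$, set $c_n:=\alpha_na_{n+1}/(x_na_n)$. Then Eq.~\eqref{eq:rec} reads
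$$c_0=b_0,\qquad c_{n+1}=b_{n+1}-\frac{\alpha_n}{c_n},\qquad\text{where}\quad b_n:=\lambda+6n+10-\frac8{x_n}.$$
Since $\Re x_n\geq2n+\frac32$, we have
$$|b_n|\geq\Re b_n\geq6n+\frac{19}2-\frac{16}{4n+3}.$$
We claim that $|c_n|\geq\frac15(11n+20)$ for all $n$, which also shows that no $a_n$ vanishes. For $n=0$ we have $|c_0|\geq\frac{25}6>4$. If the claim holds for $n$, then
\begin{align*}
|c_{n+1}|-\frac{11n+31}{5}&\geq\frac{19n}5+\frac{93}{10}-\frac{16}{4n+7}-\frac{40n^2+180n+140}{11n+20}\\
&=\frac1{11n+20}\left[\frac{18n^2-17n}{10}+46-16\,\frac{11n+20}{4n+7}\right].
\end{align*}
For integers $n\geq0$ the bracket is at least $46-16\cdot\frac{20}7>0$. This proves the claim. Consequently,
$$\liminf_{n\to\infty}\left|\frac{a_{n+1}}{a_n}\right|=\liminf_{n\to\infty}\frac{|x_n||c_n|}{\alpha_n}\geq\frac{11}{20}.$$
The radius of convergence is therefore at most $\frac{20}{11}<2$, a contradiction.
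\end{proof}

\begin{corollary}
For every $\varepsilon>0$ and all $\tau\geq0$,
$$e^{-\tau/2}\leq\|S(\tau)(1-P)\|\lesssim e^{(-\frac12+\varepsilon)\tau}.$$
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{thm:linear} and Proposition \ref{prop:mode}. For the lower bound, fix $\tau$ and take an orthonormal sequence $(F_n)$ in $L^2(-1,1)$ supported in $[1-2e^{-\tau},1]$. By Eq.~\eqref{eq:norm}, $\|S_0(\tau)F_n\|_{L^2}=e^{-\tau/2}$. The operator $S(\tau)(1-P)-S_0(\tau)$ is compact, as in the proof of Lemma \ref{lem:gen}, so it maps $(F_n)$ to a null sequence.
\end{proof}

\end{document}
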